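\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\tg}{\tilde g}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Surgery for two-convex mean curvature flow with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mean curvature flow; surgery; free boundary; two-convex hypersurfaces}

\begin{document}

\begin{abstract}
We construct mean curvature flow with surgery for immersed, two-convex hypersurfaces of $\R^{n+1}$ with free boundary in a barrier $S$, for every $n\geq 3$. When $S=S^n$ no further hypothesis is needed. For a general barrier we also require a lower bound on the initial mean curvature, which cannot be dropped. As a consequence we determine the possible diffeomorphism types of these hypersurfaces.
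\end{abstract}

\maketitle

\section{Introduction}

Huisken and Sinestrari \cite{HS} continued the mean curvature flow of closed, immersed, two-convex hypersurfaces of dimension $n\geq3$ past singularities by surgery, and so classified their topology. We prove the corresponding theorem for flows with free boundary.

Let $S\subset\R^{n+1}$ be a smooth, properly embedded hypersurface with unit normal $\nu_S$. We assume that $S$ has a tubular neighborhood of uniform width, and that its second fundamental form is bounded along with each derivative. A compact immersed hypersurface $\Sigma$ \emph{meets $S$ orthogonally} if $\partial\Sigma$ is mapped into $S$ with outer conormal $N=\nu_S$. A mean curvature flow \emph{with free boundary} is a solution of $\partial_tF=-H\nu$ meeting $S$ orthogonally at all times. We write $\lambda_1\leq\dots\leq\lambda_n$ for the eigenvalues of the second fundamental form $A$. Two-convexity means $\lambda_1+\lambda_2>0$.

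Stahl proved that this flow exists until the curvature blows up \cite{St1}, and that convex hypersurfaces in a ball shrink to round half-points \cite{St2}. Convergence theorems of this kind are also known for sufficiently convex surfaces in convex domains of $\R^3$ \cite{HL}, and for pinched submanifolds of a ball \cite{NV}. Edelen \cite{Ed} proved the convexity estimates for arbitrary barriers. Weak flows of embedded hypersurfaces are studied in \cite{EHIZ} and \cite{BaH}.

In the closed case, surgery has been extended to embedded mean-convex surfaces \cite{BH1}, \cite{HK}, and in a different form to embedded mean-convex hypersurfaces \cite{Sz}. With free boundary, the only construction we know of is Haslhofer's \cite{Ha}, for embedded mean-convex surfaces ($n=2$) in strictly convex domains. It replaces noncollapsing by the theory of weak flows, and uses embeddedness throughout.

We assume $n\geq3$, and that $\Sigma_0$ is a compact immersed hypersurface which meets $S$ orthogonally and satisfies one of the following:
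\begin{enumerate}
\item[(A)] $S$ is the unit sphere with its outward normal, and $\lambda_1+\lambda_2>0$;
\item[(B)] $S$ is arbitrary, and for some $\beta>0$ we have $\lambda_1+\lambda_2\geq\beta H$ and $H>D$.
\end{enumerate}
Here $D=D(n,S,\beta)$ is a constant fixed in Section \ref{sec:two}.

A \emph{flow with surgery at scale $r$} is a smooth flow interrupted at finitely many times. At these times some necks of radius $r$, in the interior or lying along $S$, are replaced by caps, and some components are discarded. The precise definition is in Section \ref{sec:surgery}.

\begin{theorem}[Surgery]\label{thm:main}
There is a $\Theta=\Theta(S,\Sigma_0)$ so that, for every sufficiently small $r$, there is a flow with surgery at scale $r$ which starts at $\Sigma_0$, satisfies $H\leq2\Theta/r$, and becomes empty in finite time. Every discarded component has $H\geq1/(\Theta r)$, and is diffeomorphic to one of
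\[
S^n,\quad S^{n-1}\times S^1,\quad D^n,\quad D^{n-1}\times S^1,\quad S^{n-1}\times[0,1].
\]
\end{theorem}

Write $\mathcal H_g$ for the boundary connected sum of $g$ copies of $D^{n-1}\times S^1$, with $\mathcal H_0=D^n$.

\begin{corollary}\label{cor:top}
If $\Sigma_0$ is connected and has $b\geq1$ boundary components, then it is diffeomorphic to the connected sum of $\mathcal H_{g_1},\dots,\mathcal H_{g_b}$ and finitely many copies of $S^{n-1}\times S^1$. In particular $\pi_1(\Sigma_0)$ is free. If $\Sigma_0$ is simply connected and $b=1$, it is diffeomorphic to $D^n$.
\end{corollary}

The construction rests on two estimates which are insensitive to the surgeries.

\begin{theorem}[Cylindrical pinching and gradient estimate]\label{thm:est}
There is an $r_0=r_0(S,\Sigma_0)>0$ so that every flow with surgery at scale $r\leq r_0$ starting at $\Sigma_0$ satisfies, for each $\eta>0$,
\begin{align}
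|A|^2-\tfrac1{n-1}H^2&\leq\eta H^2+C(S,\Sigma_0,\eta),\label{eq:cyl}\\
|\nabla H|&\leq C(S,\Sigma_0)H^2.\label{eq:grad}
\end{align}
\end{theorem}

\begin{remark}
The condition $H>D$ cannot be removed from (B). Let $\Omega\subset S^n$ be a closed tubular neighborhood of a $2$-torus. Rounding the edges of $\{tx:x\in\Omega,\ 1/2\leq t\leq2\}$ gives a domain whose boundary meets $\Omega$ orthogonally. All principal curvatures of $\Omega$ equal $1$, but $\pi_1(\Omega)=\mathbb Z^2$.
\end{remark}

\begin{definition}
We write $c_n$ for positive constants depending only on $n$. Constants $C$, and those implicit in $O(\cdot)$, may also depend on $S$, and from Section \ref{sec:cyl} onwards on $\Sigma_0$. They never depend on $r$ or on the surgeries.
\end{definition}

We describe the argument. The second fundamental form satisfies no usable boundary condition on a general barrier. Our starting point is Edelen's idea \cite{Ed} of adding to $A$ a bounded tensor which makes $N$ an eigenvector. We treat the resulting errors as he does, with an additive constant, an ambient weight, a gradient term coming from the Codazzi equation, and a trace inequality. This preserves two-convexity and gives \eqref{eq:cyl}. For \eqref{eq:grad} we insert his corrected gradient of $H$ into a quotient like that of \cite{HS}. Following Hamilton \cite{Ham} and \cite{HS}, necks are bent slightly before being capped. We check that this improves the perturbed pinching quantity.

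To find necks we take limits of time slices, in the spirit of \cite{Pe} and \cite{HK}. The main point is that these limits are complete and convex after reflection. We prove this by sweeping with hyperplanes, as in \cite{vH} and the neck continuation theorem of \cite{HS}. No noncollapsing or classification of ancient solutions is needed.

\section{Free boundary preliminaries}\label{sec:prelim}

By \cite{St1}, every smooth compact hypersurface meeting $S$ orthogonally has a free boundary flow, which continues as long as $|A|$ is bounded. In local graph coordinates it is $C^{2+\alpha,1+\alpha/2}$ up to the initial time, and smooth afterwards. From \cite[Section 2]{Ed} we take the trace and Sobolev inequalities
\begin{align}
\int_{\partial\Sigma}|u|&\leq C\int_\Sigma\big(|\nabla u|+|Hu|+|u|\big),\label{eq:trace}\\
\|u\|_{2n/(n-2)}^2&\leq C\int_\Sigma\big(|\nabla u|^2+H^2u^2+u^2\big),\label{eq:sob}
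\end{align}
valid with $C=C(n,S)$ on any $\Sigma$ meeting $S$ orthogonally.

Let $\nabla_t$ be the tangential part of the time derivative, and $\Box=\nabla_t-\Delta$. The evolution equations \cite{Hu} for $A=(h_{ij})$ and related quantities are
\[
\Box A=|A|^2A,\quad \Box H=|A|^2H,\quad\partial_t\nu=\nabla H,\quad\partial_tg=-2HA,\quad\partial_tdV=-H^2dV.
\]

Let $k=\bar\nabla\nu_S$ be the second fundamental form of $S$. Extend $k$ and $\nu_S$ to $\R^{n+1}$ with all derivatives bounded. In case (A) we extend $k$ as the Euclidean metric. We also fix a function $\zeta:\R^{n+1}\to[-1,1]$, with bounded derivatives, such that $\nu_S(\zeta)=-1$ on $S$.

\begin{definition}[\cite{Ed}]
The \emph{perturbed second fundamental form} is $B=(b_{ij})=A+T$, where
\[
T(X,Y)=k(X,\nu)\ip{Y}{\nu_S}+k(Y,\nu)\ip{X}{\nu_S}.
\]
We write $\mu_1\leq\dots\leq\mu_n$ for its eigenvalues. In case (A), $T=0$.
\end{definition}

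The next two lemmas are essentially in \cite{Ed}. We include the short proofs.

\begin{lemma}\label{lem:tensor}
Let $E$ be a tensor on $\Sigma_t$ which is a smooth function of $(F,\nu)$ with bounded derivatives. Then $\nabla E=O(1+|A|)$ and $\Box E=O(1+|A|^2)$. In particular there is a $c_0=c_0(n,S)$, equal to $0$ in case (A), with
\[
|T|\leq c_0,\quad|\nabla T|\leq c_0(1+|A|),\quad\big|\Box B-|A|^2B\big|\leq c_0(1+|A|^2).
\]
\end{lemma}

\begin{proof}
Regard $E$ as an ambient tensor annihilating $\nu$. Since $(\partial_t-\Delta)F=0$ and $(\partial_t-\Delta)\nu=|A|^2\nu$, the chain rule gives both bounds for its Euclidean components. The tangential part of the componentwise Laplacian differs from the covariant Laplacian by terms $A*A*E$.
\end{proof}

\begin{lemma}\label{lem:bdry}
On $\partial\Sigma_t$ we have $NH=k(\nu,\nu)H$. For unit vectors $X,Y$ tangent to $\partial\Sigma_t$,
\[
b(N,X)=0,\qquad|\nabla_Nh(X,Y)|+|\nabla_Nh(N,N)|=O(1+|A|),
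\]
and the last bound also holds for $b$. In case (A),
\begin{equation}\label{eq:sphere}
\nabla_Nh(X,Y)=h(N,N)\ip XY-h(X,Y),\qquad\nabla_Nh(N,N)=2H-nh(N,N).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\ip\nu{\nu_S}=0$ in time gives $NH$. Differentiating along $X$ gives $h(N,X)=-k(\nu,X)$, so $b(N,X)=0$. One more tangential derivative, and the Codazzi equation, give
\[
\nabla_Nh(X,Y)=-Y(k(\nu,X))-h(\nabla_YN,X)-h(N,\nabla_YX).
\]
This has the stated form, because the second fundamental form of $\partial\Sigma\subset\Sigma$ is the restriction of $k$. Subtracting its trace from $NH$ gives $\nabla_Nh(N,N)$. For $b$ use Lemma \ref{lem:tensor}.
\end{proof}

In particular the maximum principle preserves $H>0$.

\section{Necks and surgery}\label{sec:surgery}

We use coordinates $(z,y)\in\R\times\R^n$. A \emph{chart of scale $r$} is the dilation by $r$ followed by either a rigid motion, or a Fermi chart
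\[
(z,y)\mapsto p-y_n\nu_S(p),\qquad p=\exp^S_{p_0}(z,y_1,\dots,y_{n-1}).
\]
As $r\to0$, the rescaled ambient metric in such charts converges smoothly to the Euclidean one, uniformly in $p_0$.

\begin{definition}
A \emph{neck of scale $r$} is a subset of $\Sigma$ which, in a chart of scale $r$, is embedded onto
\[
\{|y|^2=U(z,y/|y|),\ |z|\leq1/\eps\},\qquad\|U-1\|_{C^3}\leq\eps .
\]
In a rigid chart we require it to be disjoint from $\partial\Sigma$. In a Fermi chart we take only the part $y_n\geq0$, require it to meet $\partial\Sigma$ exactly in $\{y_n=0\}$, and also call it a \emph{half-neck}. The \emph{section} of a neck is its subset $\{z=0\}$.
\end{definition}

Here $\eps=\eps(n)$ is a small constant, on which we impose finitely many conditions. We only consider scales below a small $\bar r(n,S)$, chosen after $\eps$.

Let $\psi:\R\to\R$ be the smooth function with $\psi=0$ for $\xi\leq0$ and $\psi''=e^{-1/\xi}$ for $\xi>0$. Define $L$ by $\psi(L)=1$. The \emph{model cap} is $\{|y|^2=1-\psi(\xi),\ 0\leq\xi\leq L\}$. Writing $\varrho=\sqrt{1-\psi}$, its principal curvatures are $\kappa,\lambda,\dots,\lambda$, where
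\[
\lambda=(1-\psi+\psi'^2/4)^{-1/2}\geq1,\qquad\frac\kappa\lambda=\frac{\psi''/2+\varrho'^2}{1+\varrho'^2}.
\]
We used $\psi'^2\leq2\psi$. So for $\xi>0$ we have $0<\kappa\leq\lambda$, and hence $|A|^2<H^2/(n-1)$.

Fix a small $\xi_0(n)$, a large $\Lambda(n)\ll1/\eps$, and a cutoff $\chi$ equal to $1$ for $\xi\leq\xi_0$ and to $0$ for $\xi\geq2\xi_0$.

\begin{definition}
\emph{Surgery} on a neck removes the part $|z|\leq\Lambda$, and creates in its place the two \emph{caps}
\begin{equation}\label{eq:cap}
|y|^2=1+\chi(\xi)(U-1)-\psi(\xi),\qquad\xi=\Lambda-|z|\in[0,L].
\end{equation}
A \emph{flow with surgery at scale $r$} is a finite sequence of free boundary flows on intervals $[t_i,t_{i+1}]$, with $t_0=0$. Each initial surface after the first is obtained from the preceding final surface by surgery on some disjoint necks of scale $r$, followed by the removal of some components.
\end{definition}

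In a Fermi chart, orthogonality means that $\partial/\partial y_n$ is tangent to the hypersurface along $\{y_n=0\}$. This is preserved by \eqref{eq:cap}, since $\chi$ and $\psi$ depend only on $z$.

Our pinching quantity is, for $\eta,\sigma\in(0,1]$,
\begin{equation}\label{eq:f}
f=\Big(\Phi-\frac1{n-1}-\eta\Big)H^\sigma,\qquad\Phi=\frac{|B|^2}{H^2}.
\end{equation}

\begin{lemma}\label{lem:surgery}
Surgery on a neck of scale $r$ has the following properties.
\begin{enumerate}
\item[(i)] Each cap has diameter at most $c_nr$, and on it
\[
1\leq rH\leq c_n,\quad\lambda_1+\lambda_2\geq H/n,\quad|\nabla H|\leq c_nH^2.
\]
\item[(ii)] The area decreases by at least $r^n$.
\item[(iii)] For all $\eta,\sigma\in(0,1]$, $\ell\geq0$ and $p\geq2$, the integral $\int(f-\ell)_+^p$ does not increase.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\eps$ and $\bar r$, the rescaled caps are as $C^3$-close as we like to the model cap, or to half of it. This gives (i), and (ii) when $\Lambda$ is large. It also gives $f<0$ where $\xi\geq\xi_0$.

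On $0\leq\xi\leq\xi_0$, join the old surface to the new one by $U_s=U-s\psi$, $s\in[0,1]$. The quantities $\Phi$, $rH$ and $r^{-n}dV$ are smooth functions of the $2$-jet of $U_s$. As $r\to0$ they converge in $C^1$ to their Euclidean, unperturbed versions. At the jet $U\equiv1$ the Euclidean $\Phi$ equals $1/(n-1)$, and $\partial\Phi/\partial U_{zz}=(n-1)^{-2}$. Moreover $\psi'\leq\xi\psi''$ and $\psi\leq\xi^2\psi''$. So there is a $\delta=\delta(n)>0$ such that, once $\xi_0$, $\eps$ and $\bar r$ are small,
\[
\partial_s\Phi\leq-\delta\psi'',\qquad|\partial_s\log H|+|\partial_s\log dV|\leq\psi''/\delta,\qquad\Phi-\tfrac1{n-1}\leq\delta^2 .
\]
Wherever $f>\ell$ we deduce
\[
\partial_s\big[(f-\ell)^pdV\big]\leq p(f-\ell)^{p-1}H^\sigma\psi''(-\delta+\delta^2/\delta)\,dV=0.\qedhere
\]
\end{proof}

\section{Controlling $\lambda_1+\lambda_2$}\label{sec:two}

\begin{theorem}\label{thm:two}
For a suitable $D(n,S,\beta)$, there are $\beta_0,r_0>0$, depending on $S$ and $\Sigma_0$, such that every flow with surgery at scale $r\leq r_0$ satisfies
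\[
\lambda_1+\lambda_2\geq\beta_0H,\qquad\mu_1+\mu_2\geq\beta_0H,\qquad H\geq\beta_0 .
\]
\end{theorem}

Since $n\geq3$, the inequality $\lambda_1+\lambda_2\geq0$ implies $|A|^2\leq nH^2$ and $H\geq\lambda_1+\lambda_2$. We consider
\[
w=\mu_1+\mu_2-\phi H-a,
\]
where $a>2c_0$ is a constant and $\phi:\R^{n+1}\to(0,\frac1{2n}]$. By Lemma \ref{lem:surgery}(i), $w>0$ on the caps if $r$ is small depending on $a$.

\begin{lemma}\label{lem:interior}
If $w$ is initially positive and first vanishes at an interior point, then at that point
\begin{equation}\label{eq:touch}
a|A|^2\leq2c_0(1+|A|^2)+c_\phi(1+H).
\end{equation}
Here $c_\phi$ depends only on $n$, $S$ and a bound for $|\bar\nabla\log\phi|+|\bar\nabla^2\phi|$.
\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ has the same dependence as $c_\phi$. Take an eigenframe $e_i$ of $B$ at the point, and let
\[
J=\sum_l\sum_{i\leq2<j}(\nabla_lb_{ij})^2.
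\]
We rotate the frame as in \cite{An}. Extend it radially parallel with $\nabla_te_i=0$, and then apply $\exp(x^l\Gamma_l)$. Here $x^l$ are normal coordinates, and $\Gamma_l$ is skew with entries $\ip{\Gamma_le_i}{e_j}=\gamma_{lij}=-\nabla_lb_{ij}/(2|B|)$ for $i\leq2<j$, and zero diagonal blocks. At the point,
\begin{align*}
\Delta\sum_{i\leq2}b(e_i,e_i)&=\sum_{i\leq2}(\Delta b)_{ii}+\sum_{l,\,i\leq2<j}\big(4\gamma_{lij}\nabla_lb_{ij}+2(\mu_j-\mu_i)\gamma_{lij}^2\big)\\
&\leq\sum_{i\leq2}(\Delta b)_{ii}-J/|B| .
\end{align*}
The function $\tilde w=b(e_1,e_1)+b(e_2,e_2)-\phi H-a$ touches $w$ from above, so $\nabla\tilde w=0$ and
\begin{equation}\label{eq:boxw}
0\geq\Box\tilde w\geq a|A|^2-2c_0(1+|A|^2)+\frac J{|B|}+2\ip{\nabla\log\phi}{\nabla(\phi H)}+O(H).
\end{equation}

By Lemma \ref{lem:tensor}, $\nabla B$ is totally symmetric up to $O(1+H)$. Hence $\nabla\tilde w=0$ gives
\begin{align*}
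\nabla_l(\phi H)&=\nabla_lb_{11}+\nabla_lb_{22}=O(\sqrt J+1+H)&&(l>2),\\
\nabla_l(H-\phi H)&=\sum_{j>2}\nabla_lb_{jj}+O(1+H)=O(\sqrt J+1+H)&&(l\leq2).
\end{align*}
Since $(1-\phi)\nabla(\phi H)=\phi\nabla(H-\phi H)+H\nabla\phi$, we obtain $\nabla(\phi H)=O(\sqrt J+1+H)$. Insert this in \eqref{eq:boxw} and absorb $\sqrt J$, using $|B|=O(1+H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
It suffices to find $a$ and $\phi$, with $\inf\phi>0$, for which $w$ stays positive. At a boundary point $N$ is an eigenvector of $B$, so we may take each of $e_1,e_2$ to be either $N$ or tangent to $\partial\Sigma$. Extend them parallel in the direction of $N$, and define $\tilde w$ as above. A first zero on the boundary forces $N\tilde w\leq0$.

\emph{Case (B).} We may assume $\beta\leq1/n$, and we take $a\geq2c_0+1$. Then $H\geq1$ while $w\geq0$. By Lemma \ref{lem:bdry}, $N\tilde w\geq-(c_1+\nu_S(\phi))H$ with $c_1=c_1(n,S)$. Choose $\phi$ with values in $[\beta/4,\beta/2]$, bounded derivatives, and $\nu_S(\phi)<-c_1$. This excludes a boundary zero. Since $|A|^2\geq H^2/n$, we can next choose $a=a(n,S,\beta)$ so that \eqref{eq:touch} fails. Finally $w>0$ on $\Sigma_0$ if $D=2(a+2c_0)/\beta$.

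\emph{Case (A).} Here $B=A$. Suppose $\lambda_1+\lambda_2>0$ at a boundary point. If $e_1,e_2$ are both tangent to $\partial\Sigma$, then \eqref{eq:sphere} gives
\[
N(h_{11}+h_{22})=2h(N,N)-\lambda_1-\lambda_2\geq0 .
\]
If $\{e_1,e_2\}=\{N,X\}$, it gives
\[
N(h_{11}+h_{22})=2H-(n-1)h(N,N)-h(X,X)\geq H>0 .
\]
Let $2a=\min_{\Sigma_0}(\lambda_1+\lambda_2)$. For large $C$ and small $\delta$, the function $\lambda_1+\lambda_2-2a+\delta(2-\zeta+Ct)$ can have no first zero, on the boundary or inside. So $\lambda_1+\lambda_2\geq2a$ throughout, provided $r$ is small.

Now take $\phi=\delta e^{2\zeta}$ with $\delta$ small. Then $w>0$ initially, and $N\tilde w\geq-N(\phi H)=\phi H>0$ on the boundary. At an interior zero we have $\phi H\geq a$, so $H\geq ae^{-2}/\delta$. This contradicts \eqref{eq:touch} for small $\delta$, because $c_0=0$ and $c_\phi$ is independent of $\delta$.
\end{proof}

From now on all flows start at $\Sigma_0$ and have scale $r\leq r_0$. Thus $1+|A|=O(H)$. Surgery decreases area, so we also have
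\begin{equation}\label{eq:area}
|\Sigma_t|\leq e^{-\beta_0^2t}|\Sigma_0| .
\end{equation}

\section{Cylindrical pinching}\label{sec:cyl}

We prove \eqref{eq:cyl} by showing that the function $f$ of \eqref{eq:f} is bounded above for some $\sigma\in(0,1/4]$. In this section constants may depend on $\eta$. They are independent of $p$, $\sigma$ and $\ell$ unless indicated.

Let $\tau=B/H$ and $G=|\nabla A|/H$. Antisymmetrizing the identity $H\nabla_l\tau_{ij}=\nabla_lb_{ij}-b_{ij}\nabla_l\log H$ in $l$ and $i$ gives
\[
\big(|B|^2-\max_i\mu_i^2\big)^{1/2}|\nabla\log H|\leq CH(|\nabla\tau|+1).
\]
The first factor is at least $\mu_2\geq\beta_0H/2$. Returning to the identity, we deduce
\begin{equation}\label{eq:kato}
G\leq C(|\nabla\tau|+1).
\end{equation}
By Lemma \ref{lem:tensor},
\begin{equation}\label{eq:Phi}
\Box\Phi=2\ip{\nabla\log H}{\nabla\Phi}-2|\nabla\tau|^2+O(H).
\end{equation}
Therefore, on $\{f>0\}$,
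\begin{align}
\Box f&=2(1-\sigma)\ip{\nabla\log H}{\nabla f}-\sigma(1-\sigma)f|\nabla\log H|^2\nonumber\\
&\qquad-2H^\sigma|\nabla\tau|^2+\sigma|A|^2f+O(H^{1+\sigma})\nonumber\\
&\leq CG|\nabla f|-C^{-1}H^\sigma G^2+n\sigma H^2f+CH^{1+\sigma}.\label{eq:boxf}
\end{align}
Clearly $f=O(H^\sigma)$. Because $b(N,X)=0$, Lemma \ref{lem:bdry} gives
\begin{equation}\label{eq:NB}
N|B|^2=O(H^2),\qquad Nf=O(H^\sigma).
\end{equation}

For $\ell\geq0$ and $p\geq16$, let $v=(f-\ell)_+$, and define the integrals over $\Sigma_t$
\[
I_1=\int v^{p-2}|\nabla v|^2,\quad I_2=\int v^{p-1}H^\sigma G^2,\quad I_3=\int v^pH^2,\quad R=\int v^{p-2}H^{3/2}.
\]
Notice that $\int v^{p-1}G|\nabla v|\leq C\sqrt{I_1I_2}$ and $\int v^{p-1}H^{1+\sigma}\leq CR$. By \eqref{eq:trace}, for any $\delta>0$,
\begin{equation}\label{eq:push}
\begin{split}
\int_{\partial\Sigma_t}v^{p-1}H^\sigma&\leq C\int\big(pv^{p-2}|\nabla v|+v^{p-1}G+v^{p-1}H\big)H^\sigma\\
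&\leq\delta(I_1+I_2)+C_{p,\delta}R .
\end{split}
\end{equation}

\begin{lemma}\label{lem:evol}
There is a $p_0$ so that for $p\geq p_0$, between surgery times,
\[
\frac d{dt}\int v^p\leq-\frac{p^2}2I_1-\frac pCI_2-I_3+np\sigma\int v^{p-1}fH^2+C_pR .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{eq:boxf} by $pv^{p-1}$ and integrate. The Laplacian contributes $-p(p-1)I_1$ and a boundary term, which is controlled by \eqref{eq:NB} and \eqref{eq:push}. The volume form contributes $-I_3$. The cross term $Cp\sqrt{I_1I_2}$ is absorbed when $p$ is large.
\end{proof}

\begin{lemma}\label{lem:poinc}
We have $I_3\leq C(p^{3/2}I_1+p^{1/2}I_2)+C_pR$.
\end{lemma}

\begin{proof}
As in \cite{BH2} and \cite{La}, we use the tensor $\cC[A]=A\otimes A^2-A^2\otimes A$ and Simons' identity
\[
\cC[A]_{ijlm}=\nabla_{(i}\nabla_{j)}h_{lm}-\nabla_{(l}\nabla_{m)}h_{ij}.
\]
If $\cC[A]=0$ then all nonzero $\lambda_i$ are equal, and two-convexity forces $|A|^2\leq H^2/(n-1)$. So by compactness and Theorem \ref{thm:two}, $|\cC[A]|^2\geq H^6/C$ wherever $f>0$ and $H$ is large. As $\cC[B]=\cC[A]+O(H^2)$, we have on all of $\{f>0\}$
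\[
H^6\leq C\,\cC[B]^{ijlm}\nabla_i\nabla_jh_{lm}+C'H^5.
\]

Multiply by $v^pH^{-4}$ and integrate by parts. On the boundary $B$ is block diagonal. So $\cC[B]^{Njlm}$ vanishes unless $j=N$, and $l,m$ are both normal or both tangential. These are precisely the components for which Lemma \ref{lem:bdry} gives $\nabla_jh_{lm}=O(H)$. Hence
\[
I_3\leq C\int\big(pv^{p-1}G|\nabla v|+v^pG^2+v^pH\big)+C\int_{\partial\Sigma_t}v^p.
\]
Now use $v\leq CH^\sigma$ and \eqref{eq:push}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:cyl}]
First take $\ell=0$. We have $v^{p-2}H^{3/2}\leq v^pH^{3p/(2p-4)}+1$, where the exponent of $H$ is less than $2$. Since $v$ is bounded where $H$ is, $R\leq\delta I_3+C_{p,\delta}|\Sigma_t|$. Lemmas \ref{lem:evol} and \ref{lem:poinc} then give a $c_*\in(0,1]$ such that
\[
\frac d{dt}\int f_+^p\leq-\frac12\int f_+^pH^2+C_p|\Sigma_t|\qquad\text{if }p\geq p_0,\ \sigma\leq c_*p^{-1/2}.
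\]
By Lemma \ref{lem:surgery}(iii) we can integrate this across the surgery times. With \eqref{eq:area} we obtain, in the same range of $p$ and $\sigma$,
\begin{equation}\label{eq:Lp}
\iint f_+^p\leq C_p .
\end{equation}

Fix $p$ large and $\sigma=1/p$. Applying \eqref{eq:Lp} with $(np,3/p)$ in place of $(p,\sigma)$ gives $\iint(H^2f_+^p)^n\leq C$. Let $\ell\geq\max(1,\sup_{\Sigma_0}f)$, let $u=v^{p/2}$, and let $m(\ell)$ be the spacetime measure of $\{f>\ell\}$. By Lemma \ref{lem:evol},
\[
\frac d{dt}\int u^2+\int\big(|\nabla u|^2+H^2u^2\big)\leq C\int_{\{f>\ell\}}H^2f^p.
\]
Integrate in time, using Lemma \ref{lem:surgery}(iii), \eqref{eq:sob} and H\"older's inequality:
\[
\sup_t\int u^2+\int\|u\|^2_{2n/(n-2)}\,dt\leq Cm(\ell)^{1-1/n}.
\]
Interpolating, for $\ell'>\ell$ we have
\[
(\ell'-\ell)^{p(1+2/n)}m(\ell')\leq\iint u^{2+4/n}\leq Cm(\ell)^{(1+2/n)(1-1/n)}.
\]
The last exponent exceeds $1$ since $n\geq3$, and $m(\ell)\leq C$ by \eqref{eq:area}. Stampacchia's lemma gives $f\leq C$. As $B=A+O(1)$ and $\eta$ is arbitrary, \eqref{eq:cyl} follows.
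\end{proof}

\section{Controlling $\nabla H$}\label{sec:grad}

The surface obtained by surgery need not satisfy $NH=k(\nu,\nu)H$, so $\nabla H$ may be discontinuous when the flow restarts. We first show that this is harmless.

\begin{lemma}\label{lem:restart}
At each point $x$ of the surface from which the flow starts at time $t_i$,
\[
\limsup_{x'\to x,\ t\downarrow t_i}|\nabla H|(x',t)\leq c_n|\nabla H|(x,t_i)+CH(x,t_i)^2.
\]
\end{lemma}

\begin{proof}
Only boundary points need attention. Shift time so that $t_i=0$. In Fermi coordinates at $x$, write the flow as the graph of $u$ over a half-ball in $\{x^n\geq0\}$, with $Du(0,0)=0$. Then $u_t=g^{ij}u_{ij}+a(x,u,Du)$, and $u_n=0$ on $\{x^n=0\}$. The function $v=u_t$ is $-H$ times a smooth positive function of $(x,u,Du)$. It is continuous up to $t=0$, and solves
\[
v_t=g^{ij}v_{ij}+a^iv_i+a^0v,\qquad v_n|_{x^n=0}=0,
\]
with bounded coefficients. Reflect $v$ evenly. The leading coefficients remain continuous, since $g^{jn}=0$ on $\{x^n=0\}$ for $j<n$.

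Let $K=|Dv(0,0)|+1$. For $x_0$ near $0$ and large $C_1$, the maximum principle on a small ball gives, for a short time,
\[
|v(x',t)-v(x_0,0)|\leq2K\sqrt{|x'-x_0|^2+4nt}+C_1t .
\]
The interior $W^{2,p}$ estimate at scale $\sqrt t$ then gives $|Dv(x_0,t)|\leq c_nK+o(1)$ as $t\to0$, uniformly in $x_0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:grad}]
Let $V=\nabla H-Hk(\nu,\nu)\nu_S^T$. Since $\Box\nabla H=O(H^2|\nabla A|)$, Lemma \ref{lem:tensor} gives, wherever $V\neq0$,
\[
\Box|V|\leq|\Box V|\leq C(H^2|\nabla A|+H^4).
\]
On the boundary $\ip VN=0$. For unit $X$ tangent to $\partial\Sigma$,
\[
\nabla^2H(X,N)=X(k(\nu,\nu)H)-\ip{\nabla H}{\nabla_XN}=O(|V|+H^2).
\]
Hence $N\log|V|=O(1)$ wherever $|V|\geq H^2$.

As $n\geq3$, we can fix $\gamma$ with $\frac1{n-1}<\gamma<\frac3{n+2}$. Define
\[
P=e^{-m\zeta}(\gamma H^2-|B|^2+K),\qquad Q=|V|/P.
\]
By \eqref{eq:cyl} we can choose $K$ so that $P$ is comparable to $H^2$. By \eqref{eq:NB} we can then choose $m$ so that $NQ<0$ wherever $|V|\geq H^2$. The inequality $|\nabla A|^2\geq\frac3{n+2}|\nabla H|^2$ of \cite{Hu} gives
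\[
\Box P=2e^{-m\zeta}\big(|\nabla B|^2-\gamma|\nabla H|^2\big)+O(H|\nabla A|+H^4)\geq C^{-1}|\nabla A|^2-CH^4 .
\]

Suppose $Q$ attains a large new maximum at a time in $(t_i,t_{i+1}]$. The point is interior, so there $Q\Box P\leq\Box|V|$. With $q=|\nabla A|/H^2$ this reads $Q(q^2-C)\leq C(q+1)$. Since $Q\leq C(q+1)$, we deduce $Q\leq C$. Therefore
\[
\sup_{(t_i,t_{i+1}]}Q\leq\max\Big\{C,\ \limsup_{t\downarrow t_i}\max_{\Sigma_t}Q\Big\}.
\]
On the caps, and at time $0$, the upper limit of $Q$ is at most $C$ by Lemmas \ref{lem:surgery}(i) and \ref{lem:restart}. Away from the caps the flow is a classical solution across $t_i$, hence smooth, and $Q$ is continuous. By induction $Q\leq C$ at all times.
\end{proof}

\section{Recent surgeries}\label{sec:recent}

We follow points along their normal trajectories until they are removed. By \eqref{eq:grad}, the function $\log H$ is uniformly Lipschitz in the scale-invariant metric
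\[
\tg=H^2g.
\]
We also need to control $H$ in time.

\begin{lemma}\label{lem:time}
There is a $\theta\in(0,1)$ with the following property. Let $x\in\Sigma_s$, $\rho=1/H(x,s)$, and let $\cB\subset\Sigma_s$ be the $g$-ball of radius $\theta\rho$ about $x$. Suppose $|t-s|\leq\theta^3\rho^2$, and no point of $\cB$ is created or removed strictly between times $s$ and $t$. Then between these times $1/2\leq\rho H\leq2$ on $\cB$, and lengths in $\cB$ change by at most a factor $2$.
\end{lemma}

\begin{proof}
At time $s$ we have $\rho H=1+O(\theta)$ on $\cB$. Move from $s$ towards $t$ for as long as $1/2\leq\rho H\leq2$. Lengths change by a factor $1+O(\theta^3)$, so by \eqref{eq:grad} the oscillation of $H$ on $\cB$ remains $O(\theta/\rho)$.

Let $\varphi=(1-d_s(x,\cdot)/(\theta\rho))_+$. Since $\cB$ lies in a nearly flat graph over a ball or half-ball, $|\cB|\leq C\int\varphi$. Integrating by parts and using \eqref{eq:trace},
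\[
\Big|\int\varphi\Delta H\Big|\leq\int|\nabla\varphi||\nabla H|+C\int_{\partial\Sigma}\varphi H\leq\frac C{\theta\rho^3}\int\varphi .
\]
So the mean $\int\varphi H/\int\varphi$ has time derivative $O(\theta^{-1}\rho^{-3})$, and changes by $O(\theta^2/\rho)$. Thus $\rho H=1+O(\theta)$ persists, and for small $\theta$ we reach time $t$.
\end{proof}

\begin{lemma}\label{lem:cap}
There are $\theta'>0$ and $\delta_n>0$ so that the following holds. Let $\cK$ be a cap created at time $s$. Until time $s+\theta'r^2$, or until its component is discarded, no point of $\cK$ is removed. During this time $\cK$ has $\tg$-diameter at most $c_n$, and $\nu(\cK)$ contains a spherical ball of radius $\delta_n$.
\end{lemma}

\begin{proof}
The Gauss map of the model cap takes some closed disc in $\{\xi>0,\ y_n>0\}$ diffeomorphically onto a ball of radius $2\delta_n$. By degree theory, any map $\delta_n$-close to it covers the concentric ball of radius $\delta_n$.

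Let $\cK'$ be the union of the balls $\cB$ of Lemma \ref{lem:time} centered on $\cK$. While no point of $\cK'$ is removed, that lemma shows $\cK'$ has diameter at most $c_nr$, and that on it $H\leq c_n/r$ and $|\partial_t\nu|\leq C/r^2$. This gives the claimed properties when $\theta'$ is small.

Suppose some point of $\cK'$ is first removed by surgery on a neck. Since $1/\eps\gg\Lambda+c_n$, all of $\cK'$ lies in this neck. But the normals of a neck lie within $\delta_n/2$ of a great sphere, a contradiction.
\end{proof}

Below, $\Sigma_t$ at a surgery time means the surface before surgery.

\begin{proposition}\label{prop:dich}
There are $\theta''>0$ and $C$ so that, whenever $\rho^{-1}=H(x,t)>2\max_{\Sigma_0}H$, one of the following holds.
\begin{enumerate}
\item[(i)] The ball $\cB\subset\Sigma_t$ of radius $\theta\rho$ about $x$ flows smoothly during $(t-\theta''\rho^2,t]$, with $1/2\leq\rho H\leq2$.
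\item[(ii)] We have $1/C\leq r/\rho\leq C$, and $\int|\det A|\geq1/C$ over the $\tg$-ball of radius $C$ about $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta''=\min(\theta^3,\theta'/4)$. Let $s<t$ be the last time a point of $\cB$ was created, or $s=0$ if there is none. If $t-s\geq\theta''\rho^2$, Lemma \ref{lem:time} gives (i). Otherwise it gives $1/2\leq\rho H\leq2$ on $\cB$ at time $s$. Then $s>0$, so $\cB$ meets a cap created at time $s$, and $\rho/2\leq r\leq c_n\rho$. Hence $t-s\leq\theta'r^2$, and Lemma \ref{lem:cap} gives (ii).
\end{proof}

\section{Convexity of limits}\label{sec:limits}

Take any sequence of flows, of scales $r_j\leq r_0$, with time slices $\Sigma_j$ and points $x_j\in\Sigma_j$ such that $H(x_j)\to\infty$. Move $x_j$ to the origin and dilate by $H(x_j)$. On each $\tg$-ball about $x_j$ we have bounds for $H$, $1/H$, $|A|$ and $|\nabla H|$. The elliptic Schauder estimates bound the local graph functions in $C^{2,\alpha}$; at the boundary these satisfy a Neumann condition in Fermi coordinates.

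So a subsequence converges, in the pointed $C^2$ sense, to a connected immersed hypersurface $M'$ which is complete for $\tg$. Either $\partial M'=\emptyset$ and we set $M=M'$, or $M'$ meets a hyperplane $\Pi$ orthogonally and we let $M$ be its double across $\Pi$. We call $M$ a \emph{limit}. We may assume that
\[
r_\infty=\lim r_jH(x_j)\in[0,\infty]
\]
exists.

The same scale-invariant $C^{2,\alpha}$ bounds hold on $M$. By a diagonal argument, the rescalings of $M$ at any points $q_i$ subconverge to another limit, up to a reflection. By \eqref{eq:cyl},
\[
0\geq|A|^2-\frac{H^2}{n-1}\geq\frac{\lambda_1(n\lambda_1-2H)}{n-1}\qquad\text{on }M.
\]
Hence $\lambda_1\geq0$. Where $\lambda_1=0$, equality holds and $\lambda_2=\dots=\lambda_n$. Notice that we do not yet know that $M$ is complete for $g$.

\begin{lemma}\label{lem:cylinder}
Suppose $\lambda_1\equiv0$ on $M$, or that $r_\infty\in\{0,\infty\}$ and $\lambda_1$ vanishes somewhere. Then $M$ is a round cylinder $S^{n-1}\times\R$, and the convergence is smooth.
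\end{lemma}

\begin{proof}
Either hypothesis excludes Proposition \ref{prop:dich}(ii) at bounded $\tg$-distance from $x_j$, for large $j$. So (i) holds there. By the parabolic Schauder estimates the convergence is smooth, and each point of $M$ has a neighborhood which is the final slice of a smooth mean curvature flow with $|A|^2\leq H^2/(n-1)$.

On this flow \eqref{eq:kato} and \eqref{eq:Phi} hold with $B=A$ and no error terms. If $\lambda_1(q)=0$, the strong maximum principle gives $\nabla\tau=0$, and so $\nabla A=0$, near $q$. Thus $\{\lambda_1=0\}$ is open and closed, and $M$ covers a round cylinder. The cylinder is simply connected as $n\geq3$.
\end{proof}

We use van Heijenoort's theorem (\cite{vH}, see also \cite{JN}) in this form: a closed, connected, locally convex, topologically immersed hypersurface of Euclidean space, of dimension at least $2$, is embedded and bounds a convex body.

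\begin{theorem}\label{thm:convex}
Every limit $M$ is embedded, and is the boundary of a closed convex set.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cylinder} we may assume $\lambda_1>0$ somewhere. By Sard's theorem there is a $p\in M$ such that $\omega=-\nu(p)$ and $-\omega$ are both regular values of $\nu$. Let $z=\ip{F-F(p)}\omega$. Every critical point of $z$ is a nondegenerate local extremum, and $p$ is a minimum.

Let $U_s$ be the component of $\{z<s\}$ containing $p$. Let $s_*$ be the supremum of those $s$ for which $\overline{U_s}$ is compact and has no other critical point. For $s<s_*$, $\overline{U_s}$ is a disc. Its boundary is a locally convex hypersurface of the hyperplane $\{z=s\}$, of dimension $n-1\geq2$, and so bounds a flat convex disc. Together the two discs form a closed locally convex hypersurface, which bounds a convex body $K_s$. Set $U=\bigcup_{s<s_*}U_s$ and $K=\bigcup_{s<s_*}K_s$.

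If $s_*=\infty$ then $M=U=\partial K$, and we are done. Assume $s_*<\infty$. Then $K$ is bounded, by convexity, and $U$ has finite area. If $\overline U$ contains a critical point $q\neq p$, this is a local maximum at height $s_*$. The small level spheres around $q$ must be the connected sets $\partial U_s$. So $M=U\cup\{q\}$ is closed, and again we are done.

We show the remaining case is impossible. If every gradient line of $z$ in $U$ accumulated somewhere in $M$ as $z\to s_*$, then each would continue past height $s_*$. By compactness of $\partial U_s$ they would do so uniformly, contrary to the choice of $s_*$. So some gradient line $\gamma\subset U$ leaves every compact set, and has infinite $\tg$-length.

Let $e=\omega^T/|\omega^T|$ be its unit tangent. The derivative of $\arcsin\ip\nu\omega$ along $\gamma$ is $h(e,e)\geq0$. Hence $\ip\nu\omega$ increases, and $h(e,e)/H$ is integrable with respect to $\tg$-length. The functions $\lambda_1/H$ and $h(\omega^T,\omega^T)/H$ are no larger, and are uniformly continuous for $\tg$. So both tend to $0$ along $\gamma$.

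Choose $q_i\to\infty$ on $\gamma$ with disjoint unit $\tg$-balls. Near $q_i$, write $M$ as the graph of $-u$ over its tangent plane, with $u\geq0$. Then
\[
z-z(q_i)=\ip X{\omega^T(q_i)}-u(X)\ip{\nu(q_i)}\omega .
\]
If $\ip{\nu(q_i)}\omega\geq0$, this is non-positive on a half-ball. Otherwise $|\omega^T(q_i)|$ is bounded below, and it is non-positive on a cone of definite opening and $\tg$-length. A connected subset of $\{z<s_*\}$ containing $q_i$ lies in $U$. Therefore $\sum H(q_i)^{-n}$ is bounded by a multiple of $|U|$, and $H(q_i)\to\infty$.

Rescaling at $q_i$ thus gives a limit with $r_\infty\in\{0,\infty\}$, and with $\lambda_1=0$ at its base point $q$. By Lemma \ref{lem:cylinder} it is a cylinder. Moreover $\omega^T(q)$ is a multiple of the axis, and $\nu(q)\neq-\omega$. We claim there are $q_i',q_i''\in U$ with
\begin{equation}\label{eq:thin}
|F(q_i')-F(q_i'')|\to0,\qquad\nu(q_i')+\nu(q_i'')\to0 .
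\end{equation}
If $\omega^T(q)\neq0$, descend from $q$ along a ruling until a whole cross-section lies strictly below $q$, and approximate two antipodal points on it. If $\omega^T(q)=0$, then $\nu(q)=\omega$. Take a great circle through $q$ in its cross-section, and approximate it in $C^2$ by closed curves through $q_i$. On these $z$ has just two critical points, so $\{z\leq z(q_i)\}$ is an arc. The arc contains $q_i$ and the two points a quarter turn away. This proves the claim.

The bounded set $K$ lies on the inner side of the tangent planes at $q_i'$ and $q_i''$. By \eqref{eq:thin} it has width zero, which is absurd.
\end{proof}

Write $M=\partial K$. Necks of $\Sigma_j$ at bounded $\tg$-distance from $x_j$ subconverge in $C^2$. We call the resulting subsets of $M$, doubled in the case of half-necks, \emph{limit necks}.

\begin{lemma}\label{lem:section}
In the chart $(z,y)$ of a limit neck, its section is $M\cap\{z=0\}$. Let $v$ be a unit vector with $\ip v{\partial_z}>1/3$. Then the maximum of $\ip v\cdot$ over $K\cap\{z\leq0\}$ is attained on $\{z=0\}$. If $K\cap\{z\geq0\}$ is compact, then $v$ is the normal at some point of $M\cap\{z>0\}$.
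\end{lemma}

\begin{proof}
For small $\eps$, the tangent planes along the section confine $K$ to $\{|y|\leq2+|z|/10\}$. So $M\cap\{z=0\}$ is a sphere, and equals the section. On $K\cap\{z\leq0\}$ the function $\ip v\cdot$ attains a maximum, of at most $2$. Its value at $(1/\eps,0)\in K$ is larger. Both claims follow, since a local maximum of a linear function on $K$ is global.
\end{proof}

In what follows all distances are measured with $\tg$.

\begin{proposition}\label{prop:ends}
Suppose $M$ is neither compact nor a cylinder.
\begin{enumerate}
\item[(i)] If $q\in M'$ is far enough from the base point, then for large $j$ there is a neck of $\Sigma_j$ within distance $c_n$ of the corresponding point.
\item[(ii)] Given a compact $Z\subset M'$, the section of every sufficiently distant limit neck bounds a compact region of $M'$ containing $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
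By Theorem \ref{thm:convex}, $\int_M\det A<\infty$. If (i) fails at points $q_i\to\infty$, a diagonal sequence gives a limit with $\det A\equiv0$. By Lemma \ref{lem:cylinder} this is a cylinder, and the convergence is smooth. Its plane $\Pi$, if present, contains the axis or is perpendicular to it. In the first case we find half-necks nearby, and in the others full necks. This proves (i).

Since $M$ has a strictly convex point, $K$ contains no line. So each section cuts off a compact part of $M$, on which $\int\det A\geq1/c_n$ by Lemma \ref{lem:section}. Enlarge $Z$ to a compact connected subset of $M$ outside of which $\int\det A<1/c_n$. If the section misses this set, its compact side must contain it.
\end{proof}

\section{Constructing the flow}\label{sec:flow}

Given a family of disjoint necks in $\Sigma_t$, its \emph{pieces} are the components of $\Sigma_t$ cut along the sections. Every such family is finite, as $H$ is bounded on $\Sigma_t$.

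\begin{proposition}\label{prop:sep}
There is a $\Theta$ with the following property. Let $r\leq1/\Theta$, and take a maximal family of disjoint necks of scale $r$ in a time slice of a flow of scale $r$. Then no piece contains both a point with $H\geq\Theta/r$ and a point with $H\leq1/(\Theta r)$.
\end{proposition}

\begin{proof}
Otherwise there are such pieces $W_j$, with $\Theta_j\to\infty$ and $r_j\to0$. Join the two points by a shortest path $\gamma_j$ in $W_j$. Choose $x_j\in\gamma_j$ with $H(x_j)=(n-1)/r_j$, and take a limit $M$. Since $\log H$ is Lipschitz, the distance from $x_j$ to both endpoints tends to infinity. In particular $M$ is not compact.

Suppose $M$ is a cylinder. By Lemma \ref{lem:cylinder} there are necks of scale exactly $r_j$ as far out as we like in each end of $M'$. By maximality each meets a member of our family. The sections of these members cut off the ends, so $W_j$ has bounded diameter. This is a contradiction.

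In the remaining case, use Proposition \ref{prop:ends}(i) to find a very distant limit neck, coming from necks with sections $\Gamma_j$. For large $j$ no section of our family meets $\Gamma_j$, since by (ii) it would confine $W_j$ to a bounded set. Again by (ii), $\gamma_j$ meets $\Gamma_j$ both before and after $x_j$. So $\Gamma_j\subset W_j$. But $\Gamma_j$ has intrinsic diameter at most $c_n$ and is very far from $x_j$, so $\gamma_j$ can be shortened.
\end{proof}

Each section is parametrized by $S^{n-1}$ or a hemisphere, through $y/|y|$. When we describe a piece as a manifold with balls or half-balls removed, we mean that these parametrizations extend to embeddings of the standard ball or half-ball onto the removed sets.

\begin{proposition}\label{prop:pieces}
There is an $H_*$ with the following property. Take a maximal family of disjoint necks, of any scales, in a time slice. Then each piece containing a point with $H\geq H_*$ is diffeomorphic to one of:
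\begin{enumerate}
\item[(i)] $S^n$ with at most two balls removed;
\item[(ii)] $D^n$ with one interior ball removed;
\item[(iii)] $D^n$ with at most two half-balls at the boundary removed.
\end{enumerate}
\end{proposition}

\begin{proof}
Otherwise take bad pieces $W_j$, points $x_j\in W_j$ with $H(x_j)\to\infty$, and a limit $M=\partial K$. The $W_j$ have bounded diameter. This is clear if $M$ is compact, and otherwise follows from maximality, with Lemma \ref{lem:cylinder} or Proposition \ref{prop:ends}. So they subconverge to a compact $W\subset M'$, bounded by finitely many disjoint sections. For large $j$, $W_j$ is diffeomorphic to $W$, compatibly with the parametrizations.

Let $\hat W\subset M$ be the double of $W$ if $W$ meets $\partial M'$, and $\hat W=W$ otherwise. Cut $K$ along the hyperplanes of the sections bounding $\hat W$. By Lemma \ref{lem:section} we obtain a convex body $\hat K$, whose boundary consists of $\hat W$ and disjoint flat discs.

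There are at most two discs. Indeed, among any three unit vectors two make an angle of at most $2\pi/3$. So with three discs, an open set of directions $v$ would have inner product greater than $1/3$ with the outer normals of two of them. By Lemma \ref{lem:section}, $\ip v\cdot$ would attain its maximum over $\hat K$ on both discs. But almost every linear function has a unique maximum on $\hat K$.

Project $\partial\hat K$ radially onto a sphere, from an interior point which we take on $\Pi$ in the doubled case. This embeds $\hat W$ and each flat disc. The parametrization of a section extends over its disc, which is a radial graph. So $W$ is of type (i) if $\hat W=W$, and by symmetry of type (ii) or (iii) otherwise. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Theta$ from Proposition \ref{prop:sep}, larger than the constant in Lemma \ref{lem:surgery}(i). Let $r\leq\min(r_0,1/\Theta)$ be so small that $1/(\Theta r)\geq H_*$ and $\max_{\Sigma_0}H<\Theta/r$.

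Run the flow until $\max H=2\Theta/r$. This happens in finite time. Otherwise, since $|A|^2\leq nH^2$, the flow would exist forever with bounded curvature. Its area would then be bounded below, contradicting \eqref{eq:area}.

At this time choose a maximal family of disjoint necks of scale $r$, and perform surgery on all of them. Discard every component containing a point with $H\geq\Theta/r$. What remains has $H<\Theta/r$, and we repeat. At each stage we have a flow with surgery at scale $r$, so all our estimates apply with the same constants.

By Lemma \ref{lem:surgery}(ii) at most $|\Sigma_0|/r^n$ necks are ever cut. Each cut adds at most one component, and each stage discards at least one. So the surface is empty after finitely many stages.

A discarded component is a piece $W$ with its sections capped. By Proposition \ref{prop:sep}, $H>1/(\Theta r)\geq H_*$ on $W$. Extend our family to a maximal family of disjoint necks of any scales. This divides $W$ into the pieces of Proposition \ref{prop:pieces}. Each has at most two sections, so they form a chain or a cycle. Moreover $W$ is oriented by $\nu$. Pieces of types (i) and (ii) are joined by connected sums, and give $S^n$, $D^n$, $S^{n-1}\times[0,1]$ or $S^{n-1}\times S^1$. Pieces of type (iii) are joined by boundary connected sums, and give $D^n$ or $D^{n-1}\times S^1$.
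\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
Consider the class of manifolds whose components are connected sums of copies of $S^n$, $S^{n-1}\times S^1$ and the $\mathcal H_g$. It contains every discarded component, since $S^{n-1}\times[0,1]=D^n\#D^n$.

Reversing a surgery on a full neck either takes the connected sum of two components, or adds a summand $S^{n-1}\times S^1$. Reversing a surgery on a half-neck attaches an oriented $1$-handle to the boundary. This commutes with interior connected sums, and turns $\mathcal H_g$ into $\mathcal H_{g+1}$, or $\mathcal H_g\sqcup\mathcal H_{g'}$ into $\mathcal H_{g+g'}$. If these two summands were in the same component, a summand $S^{n-1}\times S^1$ also appears. So both operations preserve the class, and by backwards induction it contains $\Sigma_0$. Each $\partial\mathcal H_g$ is connected, so there are exactly $b$ summands of this kind.
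\end{proof}

\end{document}
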